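\documentclass[11pt, reqno]{amsart}

\usepackage[top=3.75cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sing}{Sing}
\newcommand\sExt{\mathcal{E}xt}
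\newcommand\matC{\mathbb{C}}
\newcommand\matP{\mathbb{P}}
\newcommand\matQ{\mathbb{Q}}
\newcommand\calC{\mathcal{C}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calO{\mathcal{O}}
\newcommand\calP{\mathcal{P}}
\newcommand\calT{\mathcal{T}}
\newcommand\calV{\mathcal{V}}
\newcommand\KK[1]{\mathrm{K3}^{[#1]}}

\title[Prym fibrations over contact curves]{Prym fibrations over contact curves and their hyperk\"ahler compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S\to Y$ be a K3 double cover of a smooth rational surface. The smooth curves $D\subset Y$ which are everywhere tangent to the branch curve carry \'etale double covers, and hence a fibration in principally polarized Prym varieties. For $D$ ample and non-hyperelliptic, we compactify this fibration to an irreducible symplectic variety over an explicit quotient of a weighted projective space. When there are at least three points of tangency, we show that a smooth hyperk\"ahler model exists if and only if the branch curve is connected and $|2K_Y+D|$ is empty, and we determine its deformation type. This answers two questions of Mattei for all del Pezzo surfaces.
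\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Few deformation types of compact \textit{hyperk\"ahler manifolds} are known: the two series of Beauville, and the examples OG6 and OG10 of O'Grady. Each type has members with a \textit{Lagrangian fibration}. It is therefore natural to look for new types by compactifying a family of abelian varieties whose total space is symplectic. Jacobians of curves on a K3 surface lead to the \textit{Beauville--Mukai systems}, and Prym varieties are the next candidates.

Prym varieties of smooth curves on a K3 surface with an anti-symplectic involution were studied by Markushevich--Tikhomirov \cite{MT}, Arbarello--Sacc\`a--Ferretti \cite{ASF}, Matteini \cite{Matteini}, and Brakkee--Camere--Grossi--Pertusi--Sacc\`a--Viktorova \cite{BCGPSV}. These works produced many singular symplectic varieties, but no new manifold. Mattei \cite{Mattei} found a second construction, which uses \textit{nodal} invariant curves, namely the preimages of plane curves everywhere tangent to the branch sextic of a double plane. For quintics he recovered, up to a finite cover, the intermediate Jacobian fibration of a cubic fourfold containing a plane. This fibration has a compactification of OG10-type \cite{LSV,Sacca}.

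The construction thus reaches a sporadic type, and one may hope that it reaches others. Mattei asked whether his fibrations have smooth hyperk\"ahler compactifications, or at least irreducible symplectic ones \cite[Questions 1 and 2]{Mattei}. He also proposed to replace the plane by a del Pezzo surface.

In this paper we study both questions for any projective K3 surface $S$ with an anti-symplectic involution which has fixed points. Let $p\colon S\to Y$ be the quotient and $\Gamma\subset Y$ the branch curve. A \textit{contact curve} is a smooth ample curve $D\subset Y$ whose intersections with $\Gamma$ all have multiplicity $2$. The normalization $C^\nu$ of $p^{-1}(D)$ is then an \'etale double cover of $D$. We assume that $C^\nu$ is connected and that $D$ is non-hyperelliptic, of genus $n+1\geq 3$. Let $\calV\subset |D|$ be the component of the locus of contact curves which contains $D$, and let
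$$P\to\calV$$
be the relative Prym variety. We make no generality assumption on $S$.

\begin{theorem*}[= Theorem \ref{ThmCompactification}]
The fibration $P\to \calV$ extends to a Lagrangian fibration $X\to B$, where $X$ is a projective $\matQ$-factorial terminal irreducible symplectic variety of dimension $2n$. If $\Gamma$ is connected, then
$$B=\matP(1^a,2^b),\qquad a=-K_Y\cdot(K_Y+D),\qquad b=h^0(Y,2K_Y+D).$$
In general, $B$ is the quotient of this space by a group of sign changes.
\end{theorem*}

Our main result decides when $X$ is smooth.

\begin{theorem*}[= Theorem \ref{ThmMain}]
Assume that $D$ touches $\Gamma$ in at least three points, which is automatic if $Y$ is a del Pezzo surface. Then $P$ is birational to a hyperk\"ahler manifold if and only if
$$\Gamma \text{ is connected}\quad\text{and}\quad |2K_Y+D|=\emptyset.$$
In this case $X$ is smooth. It is of OG10-type if $D$ is a plane quintic attached to an odd theta characteristic on $\Gamma$, and of $\KK{n}$-type otherwise.
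\end{theorem*}

For instance, contact curves of degree $k\geq4$ to a smooth plane sextic give irreducible symplectic varieties of dimension $k(k-3)$. They are fibred in principally polarized abelian varieties over
$$\matP\big(1^{3k-9},2^{\binom{k-4}{2}}\big).$$
They are smooth for $k=4,5$. For $k\geq 6$, neither they nor their quasi-\'etale covers are birational to a hyperk\"ahler manifold (Corollary \ref{CorCovers}).

\begin{remark}
The linear system $|2K_Y+D|$ is the one in Shokurov's rationality criterion for conic bundles with discriminant $D$ \cite{Shokurov}. The exceptional case of that criterion is the cubic threefold. Here the same exception produces OG10.
\end{remark}

The obstruction to smoothness is a singular point of $B$. It is effective because the base of a Lagrangian fibration on a hyperk\"ahler manifold is a projective space, by the recent preprint \cite{OA}. We use \cite{OA} only for the non-existence statements. When the obstruction vanishes, we construct a second K3 surface or a cubic fourfold from $(S,\calV)$. The main step is a version for surfaces of the trigonal construction of Recillas (Theorem \ref{ThmTrigonal}).

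We do not obtain a new hyperk\"ahler manifold: under our hypotheses, the construction cannot give one. The cases which we leave open are listed in \S\ref{SectionQuestions}.

\subsection*{Structure of the paper}
In \S\ref{SectionContact} we parametrize contact curves and describe $B$. In \S\ref{SectionCompactification} we construct $X$ and prove that it is irreducible symplectic. The trigonal case is treated in \S\ref{SectionTrigonal}, and plane quartics and quintics in \S\ref{SectionPlane}. We prove Theorem \ref{ThmMain} in \S\ref{SectionProof}. Related works and questions are collected in \S\ref{SectionQuestions}.

\section{Contact curves}\label{SectionContact}

\subsection{Geometric setup}

We work over $\matC$. Let $\iota$ be an anti-symplectic involution of a projective K3 surface $S$, with non-empty fixed curve $R$. The quotient $p\colon S\to Y$ is a smooth rational surface. Write $K=K_Y$, so that $p^*K=-R$. The branch curve $\Gamma\in|-2K|$ is smooth. We denote by $F$ its equation and by $\Gamma_1,\dots,\Gamma_c$ its components.

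Let $D$ be a contact curve. Then $\Gamma|_D=2Z$, where $Z$ consists of $\delta\coloneqq -K\cdot D$ distinct points. We obtain two line bundles
$$\eta\coloneqq\calO_D(-K-Z),\qquad \theta\coloneqq\calO_\Gamma(Z),$$
with $\eta^2\simeq\calO_D$ and $\theta^2\simeq\calO_\Gamma(D)$. The curve $C=p^{-1}(D)$ has a node over each point of $Z$. Its normalization $C^\nu$ is the \'etale double cover of $D$ defined by $\eta$. Throughout the paper we assume:
\vspace{6pt}

{\itshape The curve $D$ is non-hyperelliptic of genus $n+1\geq3$, and $\eta$ is non-trivial.}
\vspace{6pt}

Let $\calV\subset|D|$ be the set of contact curves which define the same bundle $\theta$ on $\Gamma$. As $\calO_\Gamma(D)$ has finitely many square roots, $\calV$ is open and closed in the locus of all contact curves.

\begin{lemma}\label{LemmaAdjoint}
The divisor $\Lambda\coloneqq K+D$ is nef and big.
\end{lemma}

\begin{proof}
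Since $Y$ is rational, restriction gives $H^0(Y,\Lambda)\simeq H^0(D,\omega_D)$. In particular $\Lambda$ is effective. An irreducible curve $E$ with $\Lambda\cdot E<0$ would have $E^2<0$ and $K\cdot E<-D\cdot E\leq-1$, contradicting adjunction. So $\Lambda$ is nef.

If $\Lambda$ were not big, $|\Lambda|$ would map $Y$ onto a curve, necessarily rational. This curve would contain the canonical model of $D$, which is impossible.
\end{proof}

\subsection{The base}

By Kawamata--Viehweg vanishing, $H^i(Y,2K+D)=0$ for $i>0$. Hence the sequence
$$0\to H^0(Y,2K+D)\xrightarrow{\ F\ } H^0(Y,D)\to H^0(\Gamma,\theta^2)\to0$$
is exact. Choose a linear section $\varepsilon$ of the surjection. Set $W_0=H^0(Y,2K+D)$ and $W_i=H^0(\Gamma_i,\theta)$ for $1\leq i\leq c$, and define
$$\varphi\colon W\coloneqq H^0(\Gamma,\theta)\oplus W_0\to H^0(Y,D),\qquad (s,q)\mapsto \varepsilon(s^2)+Fq.$$
Note that $W_i\neq0$ for $i\geq1$. Let $G\subset\mathrm{GL}(W)$ be generated by the maps $(s,q)\mapsto(ts,t^2q)$, $t\in\matC^*$, and by the sign changes on each of $W_1,\dots,W_c$. Set
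$$B\coloneqq (W\smallsetminus\{0\})/G.$$
With $a=h^0(\Gamma,\theta)$ and $b=\dim W_0$, this is the quotient of $\matP(1^a,2^b)$ by the sign changes. It equals $\matP(1^a,2^b)$ if $c=1$.

\begin{proposition}\label{PropBase}
The variety $\calV$ is smooth and irreducible of dimension $n$, and $\varphi$ identifies $B$ with the normalization of its closure in $|D|$. Moreover $H^1(\Gamma,\theta)=0$ and $a=-K\cdot\Lambda$. The double cover of every member of $\calV$ is connected.
\end{proposition}

\begin{proof}
The map $\varphi$ is weighted homogeneous and $\varphi^{-1}(0)=0$. Two points have proportional images exactly when they lie in the same $G$-orbit. So $\varphi$ induces a finite injective morphism $B\to|D|$, and $\calV$ is an open subset of its image.

Let $(s,q)$ lie over $D$. The differential $(s',q')\mapsto2\varepsilon(ss')+Fq'$ is injective. Its image consists of the sections of $\calO_Y(D)$ which vanish on $Z$. The same holds at every member of $\calV$, so $\calV$ is smooth. Since $H^1(Y,\calO_Y)=0$ and $\calO_D(D-Z)\simeq\omega_D\otimes\eta$, we get
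$$\dim W=1+h^0(\omega_D\otimes\eta)=n+1+h^0(\eta).$$
On the other hand, adjunction and Riemann--Roch give
\begin{equation}\label{EqRR}
n+1=1+\tfrac12\Lambda\cdot(\Lambda-K),\quad b=1+\tfrac12\Lambda\cdot(\Lambda+K),\quad \chi(\theta)=\delta-K^2=-K\cdot\Lambda.
\end{equation}
Thus $\dim W=n+1+h^1(\theta)$, and $h^1(\theta)=h^0(\eta)$ for every member of $\calV$. This number vanishes for $D$.
\end{proof}

\begin{corollary}\label{CorBaseSmooth}
Assume $\delta\geq3$. Then $B$ is smooth if and only if $c=1$ and $b=0$.
\end{corollary}

\begin{proof}
If $c=1$ and $b=0$, then $B=\matP^n$.

For the converse, we first show that $\dim W_i\geq2$ for some $i\geq1$. This holds if $\Gamma_i$ is rational, because $D$ is ample. If no component is rational, then $\Gamma$ is connected or is a union of two elliptic curves \cite[Thm. 4.2.2]{Nikulin}. In the second case, $\theta$ has degree at least $2$ on one of them. In the first case, $a=\delta-K^2=\frac12\Gamma\cdot\Lambda$. This is at least $2$ if $K^2\leq1$. If $K^2\geq2$, the Hodge index theorem gives $a^2\geq K^2\Lambda^2\geq2$, so again $a\geq2$.

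Say $m\coloneqq\dim W_1\geq2$. Suppose that $W'=W_0\oplus W_2\oplus\dots\oplus W_c$ is non-zero. The stabilizer in $G$ of a general point of $W'$ has order $2$. Its generator acts by $-1$ on $W_1$ and trivially on $W'$. At the image of this point, $B$ is locally isomorphic to $(\matC^m/\pm1)\times\matC^{n-m}$, which is singular.
\end{proof}

\begin{remark}\label{RmkDelPezzo}
If $Y$ is a del Pezzo surface, then $\delta^2\geq K^2D^2\geq D^2=2n+\delta\geq4+\delta$. Hence $\delta\geq3$.
\end{remark}

The next lemma is a standard piece of adjunction theory.

\begin{lemma}\label{LemmaEmpty}
If $|2K+D|=\emptyset$, then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item There is a ruling $Y\to\matP^1$ whose fibres meet $D$ with degree $3$.
\item The surface $Y$ is the blow-up of $\matP^2$ at finitely many distinct points, with exceptional divisor $E$ (possibly empty), and $D\sim kh-E$ for $k=4$ or $5$. Here $h$ is the class of a line.
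\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible curve orthogonal to $\Lambda$ has negative square and negative intersection with $K$. It is therefore a $(-1)$-curve which meets $D$ once. Such curves are pairwise disjoint by the Hodge index theorem. Contracting them gives a smooth surface $Y_0$, on which $\Lambda$ descends to an ample divisor $\Lambda_0$.

By \eqref{EqRR} we have $(K_{Y_0}+\Lambda_0)\cdot\Lambda_0=-2$, so $K_{Y_0}+\Lambda_0$ is negative on an extremal ray. This ray is not spanned by a $(-1)$-curve. Hence either $Y_0$ is a $\matP^1$-bundle and $\Lambda_0$ has degree $1$ on the fibres, or $Y_0=\matP^2$ and $\Lambda_0$ has degree $1$ or $2$. We conclude using $D=\Lambda-K$.
\end{proof}

\begin{example}\label{ExExistence}
Contact curves exist on every $Y$. Choose an ample class $D$ and a square root $\theta$ of $\calO_\Gamma(D)$ such that $K+D$ is very ample, $2K+D$ and $\theta$ are globally generated, and $h^1(\theta)=0$. Large even multiples of an ample class have these properties, and so does $\calO_{\matP^2}(k)$ for $k\geq7$.

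Take $s$ with simple zeros and $q$ general. The curve $\varphi(s,q)=0$ is smooth away from $\Gamma$ by Bertini's theorem. At a zero of $s$, its equation has differential $d\varepsilon(s^2)+q\,dF\neq0$. So it is a contact curve, and it is non-hyperelliptic. Its double cover is connected, by the equality $h^0(\eta)=h^1(\theta)$ proved above.

Case (i) of Lemma \ref{LemmaEmpty} also occurs. Start from a smooth curve $D$ of bidegree $(3,3)$ on $\matP^1\times\matP^1$ and a non-trivial $\eta$, and construct $\Gamma$ by the same argument with the roles of the two curves exchanged.
\end{example}

\section{Compactification of the Prym fibration}\label{SectionCompactification}

The covers $C^\nu\to D$ form a family $\calC^\nu\to\calD$ over $\calV$. Set
$$P\coloneqq\Prym_\calV(\calC^\nu/\calD).$$
It is an abelian scheme of relative dimension $n$ over $\calV$.

A \textit{symplectic variety} is a normal variety with a symplectic form on its smooth locus which extends holomorphically to a resolution. A projective one is \textit{irreducible symplectic} if this form generates the algebra of reflexive forms on every finite quasi-\'etale cover. We will use the following facts.

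\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The quotient of a symplectic variety by a finite group preserving the form is a symplectic variety \cite[Prop. 2.4]{BeauvilleSympl}.
\item\label{S2} An irreducible component of the singular locus of a symplectic variety is a Poisson subvariety. Its normalization is a symplectic variety for the induced structure \cite[Thm. 2.3]{Kaledin}.
\item\label{S3} A terminal symplectic variety is smooth outside codimension $4$ \cite{Namikawa}.
\end{enumerate}

\subsection{The Prym fibration as a fixed locus}

We adapt the embedding of \cite[\S3]{Mattei}. We twist it by a line bundle, so that the duality involution becomes regular on the whole moduli space. Set
$$H\coloneqq3C-R=p^*(2D+\Lambda),\qquad v\coloneqq\big(0,C,-\tfrac12H\cdot C\big).$$
The class $H$ is ample and $\iota$-invariant. Let $M^\circ\subset M_H(v)$ be the open set of sheaves whose support divisor is integral. These sheaves are stable for every polarization. So $M^\circ$ is smooth and carries Mukai's symplectic form $\sigma$. Let $M$ be the normalization of the closure of $M^\circ$ in $M_H(v)$.

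\begin{lemma}\label{LemmaInvolution}
The variety $M$ is a projective symplectic variety, and
$$\tau(\calF)\coloneqq\iota^*\sExt^1(\calF,\calO_S(-H))$$
defines a regular symplectic involution of $M$.
\end{lemma}

\begin{proof}
The last entry of $v$ is non-zero, so there is a $v$-generic polarization $H'$ in a chamber whose closure contains $H$. The space $M_{H'}(v)$ is an irreducible variety with symplectic singularities \cite{Yoshioka,KLS,PR}. It maps birationally onto $M$, which is therefore symplectic.

The functor $\sExt^1(-,\calO_S(-H))$ is an exact duality on pure one-dimensional sheaves. It commutes with base change, since these sheaves have locally free resolutions of length one. It changes the sign of
$$\calF\mapsto\chi(\calF)+\tfrac12H\cdot c_1(\calF).$$
A pure sheaf with vector $v$ is $H$-semistable exactly when this function is non-positive on its subsheaves, or equivalently non-negative on its pure quotients. So the duality preserves semistability, and so does $\iota^*$. Both preserve $M^\circ$ and lift to $M$.

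Finally, both operations are anti-symplectic. The duality reverses the Yoneda product, and $\iota$ changes the sign of the $2$-form of $S$ (see \cite[Prop. 3.11]{ASF}).
\end{proof}

Write $\nu\colon C^\nu\to S$ for the natural map. We have $\omega_{C^\nu}\simeq\nu^*\calO_S(C-R)$. For $L\in\Pic^0(C^\nu)$, Grothendieck duality therefore gives
$$\sExt^1\big(\nu_*L\otimes\calO_S(-C),\calO_S(-H)\big)\simeq\nu_*L^{-1}\otimes\calO_S(-C).$$
Hence $L\mapsto\nu_*L\otimes\calO_S(-C)$ is an injective morphism from $P$ to $\Fix(\tau)\cap M^\circ$.

\begin{proposition}\label{PropOpen}
This morphism is an open immersion into $\Fix(\tau)$. The form $\sigma$ restricts to a symplectic form on $P$, and the fibres of $P\to\calV$ are Lagrangian.
\end{proposition}

\begin{proof}
The locus $\Fix(\tau)\cap M^\circ$ is smooth and symplectic. For the first two claims, it is enough to show that it has dimension at most $2n$ near each point of $P$.

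Let $\calG\otimes\calO_S(-C)$ be a fixed sheaf close to such a point. Its support is $C'=p^{-1}(D')$, where $D'\in|D|$ is smooth and meets $\Gamma$ with multiplicities at most $2$. The curve $C'$ is integral and nodal. At a point of $P$ we have $\det p_*\calG\simeq\eta$. So the degree zero line bundle $\det p_*\calG$ on $D'$ is non-trivial for all nearby sheaves.

Write $\calG=\mu_*L$, where $\mu\colon C''\to C'$ normalizes the nodes over a subset $\Sigma\subset D'$ and $L$ is a line bundle. Let $\varpi\colon C''\to D'$ be the double cover, and set $N=\calO_{D'}(-K-\Sigma)$. Then $\varpi_*\calO_{C''}=\calO_{D'}\oplus N^{-1}$. By duality, the fixed point condition reads
$$\varpi^*\Nm(L)\simeq L\otimes\iota^*L\simeq\varpi^*N.$$
Suppose that $\deg N=\delta-|\Sigma|$ is positive. For $\xi$ of degree zero on $D'$, we then have $h^0(\varpi^*\xi)=h^0(\xi)$, so $\varpi^*$ is injective on $\Pic(D')$. Thus $\Nm(L)\simeq N$, and
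$$\det p_*\calG\simeq\Nm(L)\otimes N^{-1}\simeq\calO_{D'}.$$
This is a contradiction. Therefore $|\Sigma|=\delta$, the curve $D'$ lies in $\calV$, and $L$ lies in the $n$-dimensional group $\ker(1+\iota^*)$. The dimension bound follows.

The involution $\iota^*$ is anti-symplectic and acts by $-1$ on each fibre of $P\to\calV$. Since $-1$ fixes every holomorphic $2$-form on an abelian variety, $\sigma$ vanishes on the fibres.
\end{proof}

\begin{corollary}\label{CorClosure}
The normalization $\overline P$ of the closure of $P$ in $M$ is a projective symplectic variety. The map $P\to\calV$ extends to a morphism $\overline P\to B$ with connected fibres.
\end{corollary}

\begin{proof}
We have $\dim M=2D^2+2>2n$, so $\tau$ is not the identity. The singular locus of $M^\circ/\tau$ is then the image of the fixed locus. By Proposition \ref{PropOpen}, $\overline P$ is the normalization of a component of $\Sing(M/\tau)$. The first claim follows from \ref{S1} and \ref{S2}. The induced form is $\sigma|_P$, because the eigenspaces of $d\tau$ are orthogonal.

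The support morphism sends $\overline P$ onto the closure of $\calV$, and so factors through $B$. Its fibres are connected because the general one is and $B$ is normal.
\end{proof}

\subsection{Irreducibility}

Let $X\to\overline P$ be a $\matQ$-factorial terminalization \cite[Cor. 1.4.3]{BCHM}. It is crepant, and it is an isomorphism over $P$. Denote by $\pi\colon X\to B$ the induced morphism.

\begin{theorem}\label{ThmCompactification}
The variety $X$ is an irreducible symplectic variety of dimension $2n$, and $\pi\colon X\to B$ is a Lagrangian fibration which extends $P\to\calV$.
\end{theorem}

\begin{proof}
Only irreducibility remains to be proved. As in \cite{LLX}, we use the decomposition theorem.

\textbf{First step:} We show that $\pi(\Sing X)$ has codimension at least $2$ in $B$ (compare \cite{Matsushita}). Local functions pulled back from $B$ Poisson-commute on $P$, hence on $X$. By \ref{S2}, they also commute on each component $X_0$ of $\Sing X$, and $X_0$ is generically symplectic. Their differentials thus span an isotropic subspace at a general point of $X_0$. By \ref{S3},
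$$\dim\pi(X_0)\leq\tfrac12\dim X_0\leq n-2.$$
The zero section of $P$ is a rational map $B\dashrightarrow X$, defined in codimension one. So there is a smooth open set $B^\circ\subset B$, with complement of codimension at least $2$, over which $X$ is smooth and $\pi$ has a section.

\textbf{Second step:} Let $X'\to X$ be a finite quasi-\'etale cover, with Stein factorization $X'\to B'\to B$. We show that there is a finite surjection $\matP^n\to B'$.

There is a finite surjection $\matP^n\to B$ by the definition of $B$. The preimage $U$ of $B^\circ$ has complement of codimension at least $2$, so it is simply connected. The section gives a map from $U$ to the smooth locus of $X$, over which $X'$ is \'etale. This map lifts to $X'$, and we get a morphism $U\to B'$ over $B$. It extends to $\matP^n$, since $B'\to B$ is finite.

\textbf{Third step:} By \cite[Thm. 1.5]{HP}, we can choose $X'$ to be a product of an abelian variety, Calabi--Yau varieties and irreducible symplectic varieties. If $X'$ were abelian, so would be $B'$, contradicting the second step. Hence $X'=X_1\times X_2$, where $X_1$ is a Calabi--Yau or irreducible symplectic factor.

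The variety $X_1$ has no reflexive $1$-forms and $H^1(X_1,\calO)=0$. So the symplectic form is a sum of symplectic forms on the two factors, and every line bundle on $X'$ is an exterior product. Applying this to the pullback of an ample bundle on $B'$, we see that $X'\to B'$ is a product of morphisms $X_i\to B_i$. By the second step, one of the $B_i$ is a point. The corresponding factor $X_i$ is symplectic and lies in the general fibres, which are Lagrangian. So it is a point, and $X'=X_1$.

Since $X'$ carries a symplectic form and has dimension at least $4$, it is irreducible symplectic. Every quasi-\'etale cover of $X$ is dominated by a quasi-\'etale cover of $X'$, and reflexive forms pull back injectively. Hence $X$ is irreducible symplectic.
\end{proof}

\section{The trigonal construction for K3 surfaces}\label{SectionTrigonal}

In this section and the next, $\Gamma$ is connected and $|2K+D|=\emptyset$. Then $W=H^0(\Gamma,\theta)$ and $B=\matP(W)\simeq\matP^n$. We write $\Bbbk$ for the function field of $B$, and $P_\Bbbk$ for the generic fibre of $P$.

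To identify $P$ birationally, it is not enough to identify its geometric fibres, since these do not see quadratic twists. All isomorphisms below will be defined over $\Bbbk$.

\subsection{Recognizing a Beauville--Mukai system}

The idea of descending the symplectic form to a surface goes back to Hurtubise \cite{Hurtubise}. See \cite{Sawon,FWZ} for related reconstructions.

\begin{lemma}\label{LemmaRecognition}
Let $S'$ be a smooth projective surface with a base point free linear system parametrized by $B$. Assume that its general member $T$ is irreducible, and that the Jacobian of its generic member is isomorphic to $P_\Bbbk$. Then the minimal model of $S'$ is a K3 surface, and the system is the pullback of a complete linear system. If the class of $T$ is primitive, then $P$ is birational to a manifold of $\KK{n}$-type.
\end{lemma}

\begin{proof}
The universal curve $\calT\subset S'\times B$ is a projective bundle over $S'$. The maps $x\mapsto\calO_T((2n-2)x)\otimes\omega_T^{-1}$ define a rational map $j\colon\calT\dashrightarrow P$ over $B$, which is an immersion on a general fibre. By Corollary \ref{CorClosure}, $j^*\sigma$ extends holomorphically to $\calT$. It is therefore the pullback of a holomorphic $2$-form $\omega$ on $S'$.

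The fibres of $P$ are Lagrangian, so $\sigma$ pairs their tangent spaces perfectly with the tangent space of $B$. It follows that $j^*\sigma$ vanishes nowhere on a general fibre $T$. Hence the canonical divisor $\operatorname{div}(\omega)$ is disjoint from $T$, and $T^2=2n-2>0$. By the Hodge index theorem, $\operatorname{div}(\omega)$ is supported on a negative definite configuration of curves. So $S'$ has Kodaira dimension zero, its minimal model is a K3 or abelian surface, and $T$ avoids the exceptional curves.

On an abelian surface we would have $\dim|T|=n-2$, which is too small. So the surface is a K3 surface, and $|T|=B$ because both have dimension $n$. The relative Jacobian is open in the moduli space of sheaves with vector $(0,T,1-n)$. If $T$ is primitive, this space is of $\KK{n}$-type for a generic polarization \cite{Yoshioka}.
\end{proof}

\subsection{The construction}

We recall the theorem of Recillas \cite{Recillas}, \cite[\S2.4]{Donagi}. Let $D\to\matP^1$ have degree $3$, and let $C^\nu\to D$ be a connected \'etale double cover. The liftings to $C^\nu$ of the fibres of $D\to\matP^1$ form a curve $\widetilde T\subset\Sym^3C^\nu$ of degree $8$ over $\matP^1$. It has two components, which are exchanged by $\iota$. Two liftings of a general fibre lie on the same component if and only if they differ at an even number of points. For each component $T$, the map $T\to\Pic^3(C^\nu)$ induces an isomorphism $J(T)\simeq\Prym(C^\nu/D)$.

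We show that, as $D$ moves in $\calV$, the curves $T$ move in a linear system on one fixed surface.

\begin{theorem}\label{ThmTrigonal}
Assume that $Y$ has a ruling whose fibres meet $D$ with degree $3$. Then there is a K3 surface with a primitive linear system $|T|$ of genus $n$ whose relative Jacobian is birational to $P$. In particular, $P$ is birational to a manifold of $\KK{n}$-type.
\end{theorem}

\begin{proof}
Let $t$ be a coordinate on the base of the ruling and $x$ a coordinate on its generic fibre. Over $\matC(t)$, the surface $S$ has equation $z^2=F(x)$. Here $F$ has degree $4$, and it is irreducible because $\Gamma$ is. Let $F_4$ be its leading coefficient, and set
$$A\coloneqq\matC(t)[x]/(F)=\matC(\Gamma).$$
A rational trivialization of $\theta$ identifies $W$ with a $\matC$-subspace of $A$. There is then a fixed $u\in A^*$ with the following property: the contact curve attached to $s\in W$ is given by the polynomial $f$ of degree $3$ such that
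\begin{equation}\label{EqContact}
f\equiv us^2\pmod F.
\end{equation}
We take for $s$ the generic point of $B$, so that $f$ has coefficients in $\Bbbk(t)$. Let $f_3$ be its leading coefficient and $x_1,x_2,x_3$ its roots. A lifting of the generic fibre is a choice of $z_1,z_2,z_3$ with $z_j^2=F(x_j)$.

\textbf{First step:} The components of $\widetilde T$ are defined over $\Bbbk$. Indeed, computing the resultant of $f$ and $F$ in two ways gives
$$f_3^4\,(z_1z_2z_3)^2=F_4^3\Nm(u)\Nm(s)^2,$$
where $\Nm$ is the norm of $A$ over $\matC(t)$. So the function
$$w=f_3^2\,z_1z_2z_3/\Nm(s)$$
on $\widetilde T$ satisfies $w^2=F_4^3\Nm(u)\in\matC(t)$. Two liftings give the same value of $w$ exactly when they differ by an even number of signs. Thus, on each geometric component, $w$ is a function of $t$. It follows that $F_4^3\Nm(u)$ is a square in $\overline\Bbbk(t)$, hence equal to $w_0^2$ for some $w_0\in\matC(t)$. The components are given by $w=\pm w_0$.

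Consequently $T\coloneqq\widetilde T/\iota$ satisfies $J(T)\simeq P_\Bbbk$ over $\Bbbk$.

\textbf{Second step:} We construct a genus one curve over $\matC(t)$ which does not depend on $s$. Represent each element of $A$ by a polynomial of degree at most $3$, and write $F'=\partial F/\partial x$. By Lagrange interpolation, the coefficient of $x^3$ in $g\in A$ is $F_4\Tr(g/F')$. So $\xi^2/u$ has degree at most $1$ if and only if
$$\Tr\Big(\frac{\xi^2}{uF'}\Big)=\Tr\Big(\frac{x\xi^2}{uF'}\Big)=0.$$
These two quadrics define a curve $E\subset\matP(A)=\matP^3_{\matC(t)}$. They are simultaneously diagonal over a splitting field of $F$. The first one is non-degenerate, and the member $\Tr((x-\lambda)\xi^2/uF')$ of their pencil is singular exactly when $F(\lambda)=0$. As $F$ has four distinct roots, $E$ is a smooth quartic curve of genus one.

\textbf{Third step:} The generic fibre of $T\to\matP^1$ is a plane section of $E$. Given a lifting, let $r$ be the polynomial of degree at most $2$ with $r(x_j)=z_j$. Then
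$$F-r^2=fl$$
for a linear polynomial $l$. Set $\xi=r/s$. By \eqref{EqContact} we have $\xi^2/u=-l$, so $[\xi]\in E$. Since $s\xi=r$ has degree at most $2$, the point $[\xi]$ lies on the plane
\begin{equation}\label{EqPlane}
\Tr(s\xi/F')=0.
\end{equation}
Two liftings give the same point only if their polynomials $r$ are proportional, and then they are equal or opposite. We thus obtain four distinct points of the plane section, which has degree $4$. This identification is Galois equivariant, so it is defined over $\Bbbk(t)$.

\textbf{Fourth step:} Equation \eqref{EqPlane} is linear in $s$. It defines a linear system parametrized by $B$ on a smooth projective model $S'\to\matP^1$ of $E$. The horizontal part of its general member is birational to $T$, hence irreducible. This part determines $s$ up to $\matC(t)^*$. It therefore determines $D$, so it is not a fixed component.

Remove the fixed part and blow up the base points. The general member of the resulting system is irreducible. Otherwise, by Bertini's theorem, its components would be fibres of a pencil, and they would all be horizontal. So Lemma \ref{LemmaRecognition} applies.

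It remains to check primitivity. The class of $T$ restricts to $\calO_E(1)$, which has degree $4$. If the class were divisible, we would have $\calO_E(1)\simeq N^2$ for a line bundle $N$ of degree $2$ over $\matC(t)$. The subspace $\Sym^2H^0(N)\subset H^0(\calO_E(1))$ would give a quadric of rank $3$ containing $E$ and defined over $\matC(t)$. By the second step, $F$ would then have a root in $\matC(t)$. This contradicts its irreducibility.
\end{proof}

\section{Plane quartics and quintics}\label{SectionPlane}

We now consider case (ii) of Lemma \ref{LemmaEmpty}. The curve $\Gamma$ is the normalization of an integral plane sextic $\Gamma_0$, and
$$\theta^2\simeq\omega_\Gamma\big((k-3)h\big).$$
For $k=5$, the bundle $\theta(-h)$ is a theta characteristic. We call $D$ an \textit{odd quintic} if $k=5$ and $h^0(\theta(-h))$ is odd.

\begin{theorem}\label{ThmPlane}
If $D$ is an odd quintic, then $P$ is birational to a manifold of OG10-type. In the other plane cases, it is birational to a manifold of $\KK{n}$-type.
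\end{theorem}

For a general sextic this follows from classical determinantal constructions. We reach all other sextics by specialization.

\subsection{General symmetric matrices}\label{SectionMatrices}

Let $\calE$ be a sum of line bundles on $\matP^2$. Let $Q\colon\calE^\vee(k-6)\to\calE$ be a symmetric matrix whose determinant $F$ is a sextic. For $s\in H^0(\calE)$, set
\begin{equation}\label{EqAdjugate}
f_s\coloneqq{}^ts\cdot\adj(Q)\cdot s\in H^0(\matP^2,\calO(k)).
\end{equation}
The restriction of $f_s$ to the sextic is the square of the image of $s$ in $\operatorname{coker}Q$. So when $\operatorname{coker}Q=\theta$, the curves $D=\{f_s=0\}$ are those of \S\ref{SectionContact}.

The form $f_s$ is also the discriminant of $Q$ on the hyperplane $\{s=0\}\subset\calE^\vee$. At the generic point of $D$, the form $Q$ is non-degenerate and its restriction to this hyperplane has a one-dimensional radical. Let $\overline Q$ be the induced form on the quotient by the radical. Then $Q$ is the sum of $\overline Q$ and a hyperbolic plane. Hence
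\begin{equation}\label{EqDisc}
\Bbbk(D)\Big(\sqrt{\det\overline Q}\Big)=\Bbbk(D)\big(\sqrt F\big)=\Bbbk(C^\nu).
\end{equation}

\begin{proposition}\label{PropGeneral}
For $Q$ general, the associated Prym fibration is birational to a manifold
\begin{enumerate}[label=(\roman*)]
\item of $\KK2$-type, if $k=4$ and $\calE=\calO^{\oplus3}$;
\item of $\KK5$-type, if $k=5$ and $\calE=\calO^{\oplus6}$;
\item of OG10-type, if $k=5$ and $\calE=\calO(1)\oplus\calO^{\oplus3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In all three cases $W=H^0(\calE)$.

(i) The matrix $Q$ is a form $Q(x;\xi)$ of bidegree $(2,2)$ on $\matP^2\times\matP(W^\vee)$. Its discriminant with respect to $x$ is a smooth sextic $F^*(\xi)$, which defines a K3 double cover $S'\to\matP(W^\vee)$. Choose a $\Bbbk$-basis $\xi_1,\xi_2$ of $\{s=0\}$, and write
$$Q(x;\xi_1+\lambda\xi_2)=Q_1+2\lambda Q_2+\lambda^2Q_3.$$
Then $D=\{Q_1Q_3=Q_2^2\}$. By \eqref{EqDisc}, its double cover is obtained by adjoining $\sqrt{Q_1}$. Bruin \cite[\S5]{Bruin} shows that the Prym variety of such a cover is isomorphic, over the ground field, to the Jacobian of $y^2=-F^*(\xi_1+\lambda\xi_2)$. This curve is the preimage in $S'$ of the line $\{s=0\}$. So $P$ is birational to the Beauville--Mukai system of a K3 surface of degree $2$.

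(ii) The matrix $Q$ is a net of quadrics in $\matP(W^\vee)=\matP^5$. Its base locus is a K3 surface $S'$ with a primitive polarization of degree $8$. The section $T=S'\cap\{s=0\}$ is a canonical curve of genus $5$, and $D$ parametrizes the quadrics of rank $4$ which contain it. By \eqref{EqDisc}, $C^\nu$ parametrizes their rulings, and these cut out the pencils of degree $4$ on $T$. We obtain a map $C^\nu\to\Pic^4(T)$ defined over $\Bbbk$. By \cite{Masiewicki}, it identifies $J(T)$ with the quotient of $J(C^\nu)$ by the image of $J(D)$, that is, with the Prym variety. So $P$ is birational to the Beauville--Mukai system of $S'$.

(iii) This is the setting of \cite[\S4]{Mattei}. The quadric bundle defined by $Q$ is the blow-up of a smooth cubic fourfold in $\matP(W^\vee)$ along a plane. Its hyperplane section $\{s=0\}$ becomes a conic bundle with discriminant $D$. By \eqref{EqDisc}, $C^\nu$ parametrizes the components of the singular conics. The cylinder map identifies the Prym variety with the intermediate Jacobian \cite[Thm. 2.1]{BeauvillePrym}, and it does so in families. Thus $P$ is birational to the intermediate Jacobian fibration. The latter has a compactification of OG10-type for every smooth cubic fourfold \cite{Sacca}.
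\end{proof}

\subsection{Specialization}

\begin{lemma}\label{LemmaSpecialization}
Let $\calP\to\Delta$ be a smooth quasi-projective morphism with irreducible fibres onto a smooth curve, and let $0\in\Delta$. Assume that $\calP_0$ is not uniruled, and that the very general fibre is birational to a hyperk\"ahler manifold of a given deformation type. Then $\calP_0$ is birational to a hyperk\"ahler manifold of that type.
\end{lemma}

\begin{proof}
We use the following theorem \cite[Thm. 0.1]{KLSV}. If the central fibre of a projective degeneration of hyperk\"ahler manifolds has a non-uniruled component, then after a finite base change the family is bimeromorphic to a smooth proper family of hyperk\"ahler manifolds.

Hilbert schemes have countably many components. So after a finite base change, $\calP$ is birational over $\Delta$ to a projective family whose general fibre is hyperk\"ahler of the given type. Blowing up inside the central fibre, we may assume that $\calP_0$ is birational to one of its components. Now apply the theorem.

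Base changes do not affect $\calP_0$, as $\calP\to\Delta$ is smooth. Since $\calP_0$ is not uniruled, it is not exceptional over the smooth family given by the theorem. It is therefore birational to the central fibre of that family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPlane}]
Let $\calF$ be the direct image of $\theta$ on $\matP^2$. By duality for $\Gamma\to\Gamma_0$, multiplication is a perfect symmetric pairing $\calF\times\calF\to\calO_{\Gamma_0}(k)$. By \cite[Thm. B]{BeauvilleDet}, the minimal free resolution of $\calF$ is then symmetric:
$$0\to\calE^\vee(k-6)\xrightarrow{\ Q\ }\calE\to\calF\to0.$$
The determinant of $Q$ is the irreducible equation of $\Gamma_0$. The pairing is unique up to a scalar, so the members of $\calV$ are given by \eqref{EqAdjugate}.

By Proposition \ref{PropBase} we have $H^1(\calF)=0$. So $\calF$ is $1$-regular, and $H^0(\calF(3-k))=0$ by Serre duality. The generators of $\bigoplus_mH^0(\calF(m))$ therefore have degrees between $4-k$ and $1$.

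If $k=4$, then $\calE=\calO^{\oplus3}\oplus\calO(-1)^{\oplus\gamma}$. If $k=5$, then
$$\calE=\calO(1)^{\oplus\alpha}\oplus\calO^{\oplus\beta}\oplus\calO(-1)^{\oplus\gamma},\qquad\alpha=h^0(\theta(-h)),\qquad3\alpha+\beta-\gamma=6.$$
In this case, by minimality, the last $\gamma$ rows of $Q$ vanish outside the first $\alpha$ columns. Hence $\gamma\leq\alpha$, and $\gamma=\alpha>0$ would give a square factor of $\det Q$. The remaining possibilities are
$$(\alpha,\beta,\gamma)=(0,6,0),\quad(1,3,0),\quad(2,0,0),\quad(2,1,1).$$

Join $Q=Q_0$ to a general symmetric matrix on the same bundle $\calE$ by a pencil $Q_t$. Near $t=0$, the spaces $H^0(\operatorname{coker}Q_t)$ form a vector bundle, because $H^1(\calF)=0$. Formula \eqref{EqAdjugate} defines a family of smooth plane curves over an open subset of its projectivization. The divisor of $\det Q_t$ on this family is even. So the normalization of $z^2=\det Q_t$ is a family of \'etale double covers, which extends $\calC^\nu\to\calD$. Its relative Prym variety is smooth over the $t$-line. The fibre at $t=0$ is birational to $P$, so it is not uniruled by Corollary \ref{CorClosure}. By Lemma \ref{LemmaSpecialization}, it is enough to treat a general matrix on $\calE$.

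For $k=4$, the constant $\gamma\times\gamma$ block of a general matrix is invertible and splits off. What remains is a general matrix on $\calO^{\oplus3}$. Proposition \ref{PropGeneral} thus settles the case $k=4$, and also the cases $k=5$, $\alpha\leq1$.

Finally let $\alpha=2$. In the case $(2,1,1)$, the block of a general matrix on $\calO\oplus\calO(-1)$ is invertible and splits off. So in both cases we are reduced to a general symmetric $2\times2$ matrix of cubics. Its determinant is a smooth sextic, and its cokernel is globally generated. Such sextics depend on at most $30-4=26$ parameters, whereas $\dim|\calO_{\matP^2}(6)|=27$.

Deform this smooth sextic, together with $\theta$, to a general one. The Prym fibrations again form a smooth family. The theta characteristic stays even, and the parameter count excludes $\alpha=2$ for the general member. So $\alpha=0$ there. We conclude by the previous case and Lemma \ref{LemmaSpecialization}.
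\end{proof}

\section{Proof of the main theorem}\label{SectionProof}

We return to the general setup of \S\ref{SectionContact}. We need two more results.

\begin{enumerate}[label=(S\arabic*),start=4]
\item\label{S4} Two birational projective $\matQ$-factorial terminal irreducible symplectic varieties are equivalent under locally trivial deformation \cite[Thm. 6.16]{BL}. In particular, if one is smooth, so is the other.
\item\label{S5} The normal projective base of a projective Lagrangian fibration on a hyperk\"ahler manifold is a projective space \cite[Thm. 1.1]{OA}.
\end{enumerate}

\begin{theorem}\label{ThmMain}
Assume $\delta\geq3$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The variety $P$ is birational to a hyperk\"ahler manifold.
\item The variety $X$ is a hyperk\"ahler manifold.
\item The base $B$ is isomorphic to $\matP^n$.
\item The curve $\Gamma$ is connected and $|2K_Y+D|=\emptyset$.
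\end{enumerate}
When they hold, $X$ is of OG10-type if $D$ is an odd quintic, and of $\KK{n}$-type otherwise.
\end{theorem}

\begin{proof}
A hyperk\"ahler manifold birational to $P$ is K\"ahler and Moishezon, hence projective. So (i) implies (ii), by Theorem \ref{ThmCompactification} and \ref{S4}. Next, (ii) implies (iii) by \ref{S5}, and (iii) implies (iv) by Corollary \ref{CorBaseSmooth}.

Assume (iv). By Lemma \ref{LemmaEmpty}, Theorem \ref{ThmTrigonal} or Theorem \ref{ThmPlane} applies. This gives (i), with a manifold of the stated type. By \ref{S4}, $X$ has the same type.
\end{proof}

\begin{corollary}\label{CorCovers}
Assume that $\delta\geq3$, that $\Gamma$ is connected, and that $|2K_Y+D|\neq\emptyset$. Then no finite quasi-\'etale cover of $X$ is birational to a hyperk\"ahler manifold.
\end{corollary}

\begin{proof}
We have $B=\matP(1^a,2^b)$ with $a\geq2$ and $b\geq1$. This variety is singular, and its smooth locus is simply connected. So the open set $B^\circ$ in the proof of Theorem \ref{ThmCompactification} is simply connected, and the zero section over it lifts to any quasi-\'etale cover $X'$. It follows that $X'\to B$ has connected fibres.

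If $X'$ were birational to a hyperk\"ahler manifold, its $\matQ$-factorialization would be such a manifold by \ref{S4}. It would have a Lagrangian fibration onto $B$, contradicting \ref{S5}.
\end{proof}

\section{Questions and related works}\label{SectionQuestions}

\subsection{About Theorem \ref{ThmCompactification}}

Compactifying a Prym fibration inside the fixed locus of a duality involution is the method of \cite{MT,ASF,BCGPSV}. In those works the curve $D$ moves in a complete linear system. The fixed components over contact curves were found in \cite{Mattei} for general double planes. In that case $\overline P$ is the normalization of the closure considered there. Our irreducibility statement concerns its terminalization $X$. For $\overline P$ itself, it gives $H^1(\calO)=0$ and the uniqueness of the symplectic form.

Weighted projective spaces already occur as bases of Lagrangian fibrations in \cite{LLX} and \cite{Carini}. In our examples, the coordinates of weight one describe the points of tangency, and those of weight two are the sections of $2K_Y+D$.

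\begin{question}
What are the Beauville--Bogomolov lattice of $X$ and the fundamental group of its smooth locus? Which of these varieties are deformation equivalent to one another?
\end{question}

\subsection{About Theorem \ref{ThmMain}}

Fu, Wang and Zheng \cite{FWZ} recently proved that a hyperk\"ahler manifold of dimension at least $20$ with $b_2\geq23$ is of $\KK{n}$-type. Theorem \ref{ThmMain} concerns one construction only, but it has no restriction on the dimension or on the transcendental lattice of $S$. It also says exactly when a smooth model exists. We use \ref{S5} only for bases with quotient singularities; the introduction of \cite{FWZ} gives further references for this case.

We have not treated hyperelliptic or non-ample contact curves, and for $\delta\leq2$ our obstruction to smoothness may vanish. We have also assumed that $D$ is smooth. The variant with nodal curves on Enriques surfaces, suggested in \cite[\S6.1]{Mattei}, therefore remains open.

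\begin{question}
Assume that the general curve $D$ has a node away from $\Gamma$. When does the Prym fibration of the normalizations have a symplectic compactification?
\end{question}

\end{document}
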